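\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hS}{\hat\Sigma}
\DeclareMathOperator{\tr}{tr}

\title{Why does the semidefinite relaxation of sparse PCA\\ miss the spike? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse principal components are often estimated by semidefinite programming (SDP). Krauthgamer, Nadler and Vilenchik [\emph{Ann. Statist.} \textbf{43} (2015) 1300--1322] bounded the correlation between the SDP estimator and a $k$-sparse spike, given $n$ samples in dimension $p$, when $k\ge 2p/\sqrt n$. Their argument compares the SDP value with the top sample eigenvalue and needs both to leading order. We give a one-page proof that needs neither. We erase the support of the spike from an optimal solution and rescale what remains, which shows that a large integrality gap forces a small overlap with the spike. A projection matrix then exhibits the gap. The only probabilistic tools are Chebyshev's inequality and one union bound. The resulting theorem has a smaller constant, allows any signal strength, and extends to sparsity $k\gg\sqrt n$ however large $p$ is. We also give short proofs of the two companion theorems, on the SDP value and on rank-one matrices.
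\end{abstract}

\section{Introduction}

Given a sample covariance matrix $\hS\in\R^{p\times p}$, sparse principal component analysis (PCA) asks for a unit vector $y$ with at most $k$ nonzero entries that maximizes $y^T\hS y$. This problem is NP-hard, and a popular remedy is to relax it to a semidefinite program. We are concerned with the reason this relaxation fails on random data once $k$ is large.

\medskip
\emph{SDP-based algorithm.}
The relaxation of d'Aspremont et al.\ \cite{AEJL} is
\begin{equation}\label{eq:SDP}
V=\max\bigl\{\langle\hS,X\rangle:\ X\succeq0,\ \tr X=1,\ \|X\|_S\le k\bigr\},
\end{equation}
where $\langle X,Y\rangle=\tr(X^TY)$ and $\|X\|_S=\sum_{i,j}|X_{ij}|$. A \emph{solution} is any maximizer $X$. We denote its largest eigenvalue by $\lambda_1$. The algorithm returns a corresponding unit eigenvector $\hat z$.

\medskip
\emph{Single-spike input model.}
As in \cite{Johnstone}, we take $\hS=\frac1n\sum_{i=1}^n x_ix_i^T$ with
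\begin{equation}\label{eq:model}
x_i=\sqrt\beta\,u_iz+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where all the $u_i\sim N(0,1)$ and $\xi_i\sim N(0,I_p)$ are independent. Thus $x_i\sim N(0,\Sigma)$ with $\Sigma=I+\beta zz^T$. The spike $z$ has entries $\pm1/\sqrt k$ on a set $K$ of size $k$ and vanishes elsewhere. This form of the spike is a standing assumption in \cite[Section 1.1]{KNV}, and our proof uses it.

\medskip
\emph{Information versus computational limits.}
Amini and Wainwright \cite{AW} showed that the SDP recovers $K$ up to the information limit $k\asymp n/\log p$ if its solution has rank one. Krauthgamer, Nadler and Vilenchik \cite{KNV} proved that, for $p$ a large constant multiple of $n$ and a weak signal, the rank-one condition already fails at $k\asymp\sqrt n$, and the solution is far from $zz^T$. Berthet and Rigollet \cite{BR} found the same barrier for all efficient tests, assuming that planted clique is hard.

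The proof in \cite{KNV} has three stages. First, two trace moments of a Wishart matrix show that a rescaled block of $\hS$ is feasible and has value about $p/n$. Second, the edge asymptotics of \cite{Johnstone,EK} show that $\lambda_{\max}(\hS)$ is also about $p/n$. Third, these two estimates are played against each other in an eigenvector expansion of $X$. The leading terms must cancel, so neither estimate may lose a constant factor. Ma and Wigderson \cite{MW} later treated the degree-4 sum-of-squares relaxation. They also start from $\hS$ as a feasible point, and they pass from the value to the solution along the lines of \cite{KNV}. We know of no simpler proof in the literature.

\subsection{Our results}

The hypotheses of \cite{KNV} are the following.
\begin{itemize}
\item[(a)] $n,p,k\to\infty$ and $p/n^\alpha\to c$, for constants $c\ge1$ and $\alpha\ge1$.
\item[(b)] $\beta\le\sqrt{p/n}$.
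\item[(c)] $k\ge2p/\sqrt n$ and $k/p\to0$.
\end{itemize}
Under (a)--(c), their main theorem \cite[Theorem 1.2]{KNV} states that for some $\varepsilon=\varepsilon(n)\to0$, with probability tending to one,
\begin{equation}\label{eq:KNV}
|\langle\hat z,z\rangle|^2\le\frac{23}{\lambda_1}\sqrt{\frac np}\,\bigl(1+\sqrt\beta\bigr)+\frac{\varepsilon}{\lambda_1}.
\end{equation}
We prove the following version, which needs none of the three hypotheses.

\begin{theorem}[Cosine similarity]\label{thm:main}
Let $n\ge1$, $1\le k\le p$ and $\beta\ge0$, and put $q=\min\{p,\lfloor k\sqrt n\rfloor\}$. With probability $1-O(1/n)$, where the implied constant is absolute, every solution $X$ of \eqref{eq:SDP} satisfies
\begin{equation}\label{eq:main}
\lambda_1|\langle\hat z,z\rangle|^2\le z^TXz\le8\sqrt{\frac nq}\,\bigl(1+\sqrt\beta\bigr)+16\sqrt{\frac kq}+\frac1k.
\end{equation}
\end{theorem}

Under (a)--(c) we have $q=p$. Hence \eqref{eq:main} gives \eqref{eq:KNV}, with $8$ in place of $23$ and with $\varepsilon=16\sqrt{k/p}+1/k\to0$. As in \cite{KNV}, the bound on $\hat z$ is informative only when $\lambda_1$ is not too small. The bound on $z^TXz$ has no such restriction. Below, $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix.

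\begin{corollary}\label{cor:far}
Let $n\to\infty$, and let $X$ be a solution of \eqref{eq:SDP}.
\begin{itemize}
\item[(i)] If \textup{(a)--(c)} hold and $p\ge13^4n$, then $\|X-zz^T\|\ge1/3$ with probability tending to one.
\item[(ii)] If $k/p\to0$ and $1+\beta=o(\min\{k/\sqrt n,\,p/n\})$, then $z^TXz\to0$ in probability.
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), the first term of the bound \eqref{eq:main} is at most $8\cdot14/169<2/3$, and the other two tend to zero. Now use $\|X-zz^T\|\ge1-z^TXz$. In case (ii), all three terms tend to zero.
\end{proof}

Part (i) is \cite[Corollary 1.3]{KNV}, with $13^4$ in place of $150^4$. The condition on $\beta$ in part (ii) is within a factor $O(\sqrt{\log p})$ of the signal strength at which d'Orsi et al.\ \cite{DKNS} recover the spike from the same relaxation.

Theorem \ref{thm:main} rests on two deterministic lemmas. The first (Lemma \ref{lem:erase}) bounds $z^TXz$ in terms of the ratio between $V$ and the top eigenvalue of the $K\times K$ block of $\hS$. To our knowledge it is new. It removes $\lambda_{\max}(\hS)$ from the argument, and the cancellation with it, so crude estimates suffice. The second (Lemma \ref{lem:proj}) bounds $V$ from below using the projector onto the span of the samples. This projector is feasible for every data set, so no second moment is needed. We adapt it from Nemirovski, who used a projector onto the \emph{kernel} of a matrix to limit SDP certificates in compressed sensing; see \cite[Section 4.2]{AE}. Projectors also serve as feasible points in \cite{BKW}.

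The proof of Theorem \ref{thm:main} is complete without the next two results. We include them so as to recover all the negative results of \cite{KNV}, where they appear as Theorems 1.4 and 1.5.

\begin{theorem}[SDP value]\label{thm:value}
Under \textup{(a)} and \textup{(c)}, there is $\zeta=\zeta(n)\to0$ such that, with probability tending to one,
\[
(1-\zeta)\Bigl(1+\frac pn\Bigr)\le V\le(1+\zeta)\Bigl(1+\sqrt{\frac pn}+\sqrt\beta\Bigr)^2.
\]
\end{theorem}

\begin{theorem}[Rank-one matrices]\label{thm:rank}
Assume \textup{(a)} with $\alpha=1$, and $k/p\to0$. There is $\zeta=\zeta(n)\to0$ such that, with probability tending to one, every feasible $Y$ of rank one satisfies
\[
\langle\hS,Y\rangle\le(1+\zeta)(1+\beta).
\]
\end{theorem}

If (b) holds and $c>20$, the last bound is eventually below $\frac89\cdot\frac pn$, because $(1+\sqrt c)/c<0.28$. This is the conclusion of \cite[Theorem 1.5]{KNV}, without its extra hypothesis $k=o(p/\log^2p)$. Moreover, $1+\sqrt c<1+c$ for every $c>1$. So under (a)--(c) with $\alpha=1$ and $c>1$, the two theorems show that no solution has rank one, with probability tending to one.

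\medskip
\emph{Organization.}
Section \ref{sec:prelim} fixes notation and lists the Gaussian estimates. Theorems \ref{thm:main}, \ref{thm:value} and \ref{thm:rank} are proved in Sections \ref{sec:main}, \ref{sec:value} and \ref{sec:rank}. Section \ref{sec:deferred} proves the two lemmas of Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be the $n\times p$ matrix with rows $x_i^T/\sqrt n$, so that $\hS=A^TA$. For $J\subseteq[p]$, let $A_J$ be $A$ with the columns outside $J$ set to zero. We write $\|\cdot\|_F$ for the Frobenius norm. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\|M\|_S\le m\|M\|_F\qquad\text{if $M$ is supported on an $m\times m$ block.}
\end{equation}
A matrix is \emph{standard Gaussian} if its entries are independent $N(0,1)$ variables. Recall that $\chi^2_N/N$ has mean $1$ and variance $2/N$. We write $o_P(1)$ for a quantity that tends to zero in probability.

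The main theorem uses only the following textbook estimate (compare \cite[Section 5.2.2]{Ver}).

\begin{lemma}\label{lem:net}
An $n\times m$ standard Gaussian matrix $G$ satisfies $\|G\|\le3\sqrt n+6\sqrt m$ with probability at least $1-(2/e)^{n/2}$.
\end{lemma}

Theorems \ref{thm:value} and \ref{thm:rank} have sharp leading constants, so for them we use the sharp form of this bound. It is the only result we quote without proof.

\begin{fact}[{\cite[Theorem II.13]{DS}; \cite[Corollary 5.35]{Ver}}]\label{fact:norm}
For an $n\times m$ standard Gaussian matrix $G$ and $t\ge0$, we have $\Pr[\|G\|>\sqrt n+\sqrt m+t]\le2e^{-t^2/2}$.
\end{fact}

The last estimate is needed only for Theorem \ref{thm:value}. Versions of it appear in \cite{LW} and \cite[Proposition 5.5]{KNV}.

\begin{lemma}\label{lem:frob}
If $G$ is $n\times p$ standard Gaussian and $p\to\infty$, then $\|GG^T\|_F^2=(1+o_P(1))\,np(n+p)$.
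\end{lemma}

\section{Proof of Theorem \ref{thm:main} (Cosine similarity)}\label{sec:main}

The idea is that the spike uses up both constraints of \eqref{eq:SDP} at the same rate. If $z^TXz=t$, then the $K\times K$ block of $X$ takes at least a fraction $t$ of the trace, and at least a fraction $t$ of the budget $k$. We can therefore erase the coordinates in $K$ and scale up the rest by about $1/(1-t)$. Since $X$ is optimal, this gain cannot exceed what was lost by erasing.

In the next two lemmas, $A$ is an arbitrary real $n\times p$ matrix and $\hS=A^TA$.

\begin{lemma}[Erasing the support]\label{lem:erase}
If $V>0$, then every solution $X$ of \eqref{eq:SDP} satisfies
\[
z^TXz\le\frac{2\|A_K\|}{\sqrt V}+\frac1k.
\]
\end{lemma}

\begin{proof}
Put $s=z^TXz-1/k$. Then $s<1$, and we may assume $s>0$. Since $X\succeq0$ and $z$ has entries $\pm1/\sqrt k$ on $K$,
\[
\sum_{i\in K}X_{ii}\ge z^TXz,\qquad\sum_{i,j\in K}|X_{ij}|\ge k\,z^TXz.
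\]
Let $Y\succeq0$ be $X$ with the rows and columns in $K$ set to zero. Then
\[
\tr Y\le1-s,\qquad\|Y\|_S\le k(1-s)-1.
\]
Add a nonnegative multiple of the identity to $Y$ to bring its trace up to $1-s$. This raises $\|Y\|_S$ by at most $1$ and does not lower the objective. After division by $1-s$, the matrix is feasible. Hence $\langle\hS,Y\rangle\le(1-s)V$.

Now $\|AX^{1/2}\|_F^2=V$, $\|A_{K^c}X^{1/2}\|_F^2=\langle\hS,Y\rangle$ and $\|X^{1/2}\|_F=1$. The triangle inequality for $A=A_K+A_{K^c}$ gives
\[
\sqrt V\le\|A_KX^{1/2}\|_F+\|A_{K^c}X^{1/2}\|_F\le\|A_K\|+\sqrt{(1-s)V}\le\|A_K\|+\Bigl(1-\frac s2\Bigr)\sqrt V.
\]
Thus $s\le2\|A_K\|/\sqrt V$.
\end{proof}

\begin{lemma}[A feasible projector]\label{lem:proj}
If $J\subseteq[p]$ and $n\le|J|\le k\sqrt n$, then $V\ge\|A_J\|_F^2/n$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto an $n$-dimensional subspace of $\R^J\subseteq\R^p$ that contains the $n$ rows of $A_J$. Then $P/n$ is positive semidefinite with trace one, and $\|P/n\|_S\le|J|\,\|P\|_F/n=|J|/\sqrt n\le k$ by \eqref{eq:CS}. So $P/n$ is feasible. Its value is $\|AP\|_F^2/n=\|A_J\|_F^2/n$.
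\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:main} holds because $X\succeq\lambda_1\hat z\hat z^T$. For the second, we may assume $q\ge n$, since otherwise the bound exceeds $1$.

Fix a set $J$ of $q$ coordinates. The squared length of column $j$ of $A$ is $(1+\beta z_j^2)T_j$, where $T_j\sim\chi^2_n/n$. The average of the $T_j$ over $j\in J$ has mean $1$ and variance at most $2/n$, whatever their dependence. By Chebyshev's inequality it is at least $9/16$ with probability $1-O(1/n)$. Lemma \ref{lem:proj} then gives
\begin{equation}\label{eq:Vlow}
\sqrt V\ge\frac34\sqrt{\frac qn}.
\end{equation}

By \eqref{eq:model}, $\sqrt n\,A_K$ is the sum of $\sqrt\beta\,uz^T$ and an $n\times k$ standard Gaussian matrix padded with zero columns. With probability $1-O(1/n)$, we have $\|u\|\le3\sqrt n$ by Chebyshev's inequality, and the bound of Lemma \ref{lem:net} holds. In that case
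\begin{equation}\label{eq:AK}
\|A_K\|\le3\bigl(1+\sqrt\beta\bigr)+6\sqrt{\frac kn}.
\end{equation}
Substituting \eqref{eq:Vlow} and \eqref{eq:AK} into Lemma \ref{lem:erase} yields \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:value} (SDP value)}\label{sec:value}

Here and in the next section it is convenient to whiten the data. Put $W=A\Sigma^{-1/2}$, so that $\sqrt n\,W$ is standard Gaussian. Since $\Sigma^{1/2}=I+\gamma zz^T$ with $\gamma=\sqrt{1+\beta}-1\le\sqrt\beta$, we have
\begin{equation}\label{eq:white}
A=W+\gamma wz^T,\qquad\text{where } w=Wz.
\end{equation}
Chebyshev's inequality and Fact \ref{fact:norm} give
\begin{equation}\label{eq:W}
\|w\|=1+o_P(1),\qquad\|W\|_F^2=(1+o_P(1))\,p,\qquad\|W\|\le1+\sqrt{p/n}+o_P(1).
\end{equation}
The upper bound follows at once, because $V\le\|A\|^2\le(\|W\|+\gamma\|w\|)^2$.

For the lower bound, Lemma \ref{lem:proj} already gives $(1-o_P(1))\,p/n$, which suffices when $\alpha>1$. To gain the additive $1$ we use a rescaled noise covariance, as in \cite{KNV}. Let $X^*=W^TW/\|W\|_F^2$, which is positive semidefinite with trace one. Lemma \ref{lem:frob} gives $\|WW^T\|_F^2=(1+o_P(1))\,p(1+p/n)$. Using \eqref{eq:CS} and $n\le(1+o(1))p$, we get
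\[
\|X^*\|_S\le\frac{p\,\|WW^T\|_F}{\|W\|_F^2}=(1+o_P(1))\sqrt{p+\frac{p^2}n}\le\bigl(\sqrt2+o_P(1)\bigr)\frac p{\sqrt n}.
\]
By (c), $X^*$ is feasible with probability tending to one. By \eqref{eq:white}, $AW^T=WW^T+\gamma ww^T$. Both summands are positive semidefinite, so their inner product is nonnegative, and
\[
\langle\hS,X^*\rangle=\frac{\|AW^T\|_F^2}{\|W\|_F^2}\ge\frac{\|WW^T\|_F^2}{\|W\|_F^2}=(1+o_P(1))\Bigl(1+\frac pn\Bigr).
\]
Any $o_P(1)$ term is bounded by a suitable deterministic $\zeta(n)\to0$ with probability tending to one. This proves the theorem. \qed

\section{Proof of Theorem \ref{thm:rank} (Rank-one matrices)}\label{sec:rank}

As in \cite{KNV}, we approximate a feasible vector by a sparse one. In place of their net we use the union bound over submatrices familiar from compressed sensing \cite{CT}.

Let $m=\lceil\sqrt{kp}\,\rceil$, so that $k/m\to0$ and $m/p\to0$. Let $t=2\sqrt{m\log(ep/m)}$, which is $o(\sqrt n)$ because $p/n\to c$. Apply Fact \ref{fact:norm} to each of the at most $(ep/m)^m$ sets of $m$ columns of $W$. With probability at least $1-2e^{-m}$,
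\[
\max_{|J|=m}\|W_J\|\le1+\sqrt{\frac mn}+\frac t{\sqrt n}=1+o(1).
\]

A feasible $Y=yy^T$ has $\|y\|=1$ and $\|y\|_1\le\sqrt k$. Let $J$ index the $m$ entries of $y$ that are largest in absolute value, and let $y'$ be the part of $y$ outside $J$. Then $\|y'\|_\infty\le\sqrt k/m$, so $\|y'\|^2\le\|y'\|_\infty\|y\|_1\le k/m$. By \eqref{eq:white} and \eqref{eq:W}, uniformly in $y$,
\[
\|Ay\|\le\|W_J\|+\|W\|\sqrt{\frac km}+\gamma\|w\|\le(1+o_P(1))(1+\gamma).
\]
Since $\langle\hS,Y\rangle=\|Ay\|^2$ and $(1+\gamma)^2=1+\beta$, the theorem follows. \qed

\section{Deferred proofs from Section \ref{sec:prelim} (preliminaries)}\label{sec:deferred}

\begin{proof}[Proof of Lemma \ref{lem:net}]
Let $N$ be a maximal set of unit vectors in $\R^m$ at pairwise distances greater than $1/2$. The balls of radius $1/4$ around them are disjoint and lie in a ball of radius $5/4$, so $|N|\le5^m$. Every unit vector is within $1/2$ of $N$, so $\|G\|\le2\max_{v\in N}\|Gv\|$. For a fixed unit vector $v$ we have $\|Gv\|^2\sim\chi^2_n$, and $\E e^{\chi^2_n/4}=2^{n/2}$. By Markov's inequality and a union bound,
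\[
\Pr\Bigl[\max_{v\in N}\|Gv\|^2>2n+7m\Bigr]\le5^m\,2^{n/2}e^{-n/2-7m/4}\le(2/e)^{n/2}.
\]
Finally, $2\sqrt{2n+7m}\le3\sqrt n+6\sqrt m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frob}]
We work row by row, as in \cite{KNV}. Let $g_1,\dots,g_n$ be the rows of $G$. Row $i$ of $GG^T$ has squared length $U_iU_i'$, where
\[
U_i=\|g_i\|^2\sim\chi^2_p,\qquad U_i'=\|g_i\|^2+\sum_{j\ne i}\Bigl\langle g_j,\frac{g_i}{\|g_i\|}\Bigr\rangle^2\sim\chi^2_{p+n-1}.
\]
The law of $U_i'$ is found by conditioning on $g_i$. Both $U_i/p$ and $U_i'/(p+n-1)$ are within $\sqrt{2/p}$ of $1$ in $L^2$. By Cauchy--Schwarz, their product is within $O(p^{-1/2})$ of $1$ in $L^1$. The same then holds for the average of these products over $i$, which is $\|GG^T\|_F^2/(np(n+p-1))$.
\end{proof}

\end{document}
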